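\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{ep}[definition]{Example}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vX}{\mathfrak{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rinv}[1]{\overrightarrow{#1}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the smoothness of holonomy covers\\[2pt] for singular foliations}

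\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Androulidakis and Zambon proved that the holonomy groupoid of a singular foliation is smooth over a leaf exactly when the essential isotropy group of the leaf is closed, and that it integrates the Lie algebroid of the leaf exactly when this group is discrete. By a theorem of Debord, these conditions always hold.

We give a short and direct proof of the unconditional statement. Near any point of any bi-submersion, an exponential map turns the equivalence relation defining the holonomy groupoid into the kernel of a fiberwise linear map. Over a leaf this map has constant rank, which gives smoothness, and its image is the Lie algebroid of the leaf, which gives integrability.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

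\noindent\textbf{Background and motivations.}

The holonomy groupoid $H$ of a singular foliation $(M,\cF)$ was defined by Androulidakis and Skandalis \cite{AS} as a quotient of a family of manifolds, called bi-submersions. In general it is not a manifold. They asked when its restriction $H_L$ to a leaf $L$ is one, and how this relates to the integrability of the transitive Lie algebroid $A_L$ of the leaf.

Androulidakis and Zambon \cite{AZ1} answered in terms of a homomorphism $\varepsilon\colon G_x\to H_x^x$, where $x\in L$ and $G_x$ is the simply connected Lie group of the isotropy Lie algebra $\g_x$. Its kernel is the \emph{essential isotropy group}. Their main theorem \cite[\S 3.3, \S 3.4, Thm.~4.1]{AZ1} has two parts:
\begin{itemize}
\item[(I)] $\ker\varepsilon$ is closed $\Leftrightarrow$ $H_L$ is smooth and a Lie groupoid $\Leftrightarrow$ the holonomy cover $H_x$ is smooth $\Leftrightarrow$ the identity component of $H_x^x$ is smooth and a Lie group. In this case $\varepsilon$ is a submersion and $H_x\to L$ is a principal bundle.
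\item[(II)] $\ker\varepsilon$ is discrete $\Leftrightarrow$ $H_L$ is smooth and integrates $A_L$.
\end{itemize}
Debord \cite{Deb13} then deduced from the period bounding lemma that $H$ is always longitudinally smooth. Since then it has been known that $H_L$ always integrates $A_L$; see \cite[\S 1.2]{AZ2} and \cite[Thm.~2.5.22]{LLR}.

This route has several stages. One first studies minimal bi-submersions near the units, and then spreads the smooth structure using the multiplication. The Lie algebroid is identified in \cite{AZ1} by comparison with a local Lie groupoid, glued from charts of the splitting theorem. Our purpose is to replace these stages by a single local statement.

\vspace{2mm}
\noindent\textbf{Results.}

We prove, for every singular foliation and every leaf $L$, embedded or not:
\begin{itemize}
\item $H_L$ is smooth and is a Lie groupoid (Thm.~\ref{thm:smooth}).
\item Its Lie algebroid is $A_L$ (Thm.~\ref{thm:algebroid}).
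\item $H_x\to L$ is a smooth principal bundle for the Lie group $H_x^x$, and $\varepsilon$ is the universal covering of the identity component of $H_x^x$. So every condition in (I) and (II) holds, which proves the equivalences as well (Cor.~\ref{cor:main}).
\end{itemize}
These statements are known, and our contribution is the proof. On a bi-submersion $(U,\bt,\bs)$ there is a canonical linear surjection $\theta_w\colon\ker d_w\bs\to\cF_{\bt(w)}$ at each point $w$. The local statement (Prop.~\ref{prop:lin}) is that, for a suitable exponential map $e$ and for small $\xi\in\ker d_w\bs$,
\[
w \text{ and } e(\xi) \text{ define the same element of } H\quad\Longleftrightarrow\quad \theta_w(\xi)=0 .
\]
Thus $H_L$ is the quotient of a manifold by a relation given by regular equations, and its source fibers have tangent spaces $\ker d_w\bs/\ker\theta_w=\cF_{\bt(w)}$.

Beyond the constructions of $L$, $A_L$ and $H$, we need only flows, the inverse function theorem and Godement's criterion for quotient manifolds. No result of \cite{AZ1} or \cite{Deb13} is used. Since the local statement holds at all points of all bi-submersions, there is no reduction to the units, no use of minimality or of bisections, and no induction over compositions. The splitting theorem, the Baker--Campbell--Hausdorff formula and local Lie groupoids are not needed either.

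Several ingredients come from earlier work. The idea that period bounding is what makes $H_L$ smooth is Debord's \cite{Deb13}. Here it enters through the one-line identity \eqref{eq:period}, a form of the classical argument for that lemma (on which see \cite{AR, Yorke}). Flows of lifted vector fields already appear in \cite[Prop.~2.10]{AS}, and $\theta$ extends to all bi-submersions the inverse of the map $\delta$ of \cite[\S 3.1]{AZ1}. The closest precedent we know for Prop.~\ref{prop:lin} is due to Laurent-Gengoux and Louis \cite[App.~D]{LL}. They use period bounding to describe equivalent points of a bi-submersion through the leaves of its ``bi-vertical'' singular foliation. Prop.~\ref{prop:lin} gives instead a linear equation for the relation, depending smoothly on both points, from which both theorems can be read off. For an approach to holonomy through paths see \cite{GV}, and \cite{JV} for the analogous theorems on Lie algebroids.

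\vspace{2mm}
\noindent\textbf{Organization of the paper.} In \S\ref{sec:background} we state the definitions and the results that we quote. In \S\ref{sec:relation} we define $\theta$ and prove the local statement. The theorems are deduced in \S\ref{sec:leaf}, and \S\ref{sec:outlook} comments on what happens beyond a single leaf.

\vspace{2mm}
\noindent\textbf{Notation.} We write $\vX_c(M)$ for the compactly supported vector fields, $I_x$ for the ideal of functions vanishing at $x$, and $\exp_x(X)$ for the point reached from $x$ by flowing along $X$ for time one. For bi-submersions and for $H$ we put $U_x=\bs^{-1}(x)$, $U_x^x=U_x\cap\bt^{-1}(x)$ and $U_L=\bs^{-1}(L)$. Lie algebroids of groupoids and Lie algebras of groups are defined by right-invariant vector fields.

\section{Foliations and their holonomy groupoids}\label{sec:background}

This section fixes the objects that the theorems are about: $A_L$ in \S\ref{sub:fol}, $H$ in \S\ref{sub:hol}, and the meaning of smoothness in \S\ref{sub:smooth}.

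\subsection{\texorpdfstring{Foliations and the Lie algebroid $A_L$}{Foliations and the Lie algebroid of a leaf}}\label{sub:fol}

\begin{enumerate}[a)]
\item A \emph{singular foliation} is a $C^\infty(M)$-submodule $\cF\subset\vX_c(M)$ which is involutive and locally finitely generated. Its \emph{leaves} are the orbits of the group generated by the flows of its elements. By \cite{Stefan, Sussmann}, a leaf $L$ is an immersed submanifold with $T_xL=\{X(x):X\in\cF\}$, and it is \emph{initial}: a smooth map to $M$ with values in $L$ is smooth as a map to $L$.

\item The \emph{fiber} of $\cF$ at $x$ is $\cF_x=\cF/I_x\cF$, and $[X]_x$ denotes the class of $X\in\cF$. Multiplying by a bump function we see that, for $X,X_i\in\cF$ and smooth functions $b_i$,
\begin{equation}\label{eq:fiber}
X=\textstyle\sum_i b_iX_i \text{ near } x\quad\Longrightarrow\quad [X]_x=\sum_i b_i(x)[X_i]_x .
\end{equation}

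\item The union $A_L=\bigcup_{x\in L}\cF_x$ is a Lie algebroid over $L$ \cite[Rem.~1.16]{AS}. Its structure is determined as follows: the sections $[X]\colon x\mapsto[X]_x$ are smooth, the anchor sends $[X]$ to $X|_L$, and $X\mapsto[X]$ preserves brackets.\footnote{If $X_1,\dots,X_n$ induce a basis of $\cF_x$, they generate $\cF$ near $x$ \cite[Prop.~1.5]{AS}. Flows of elements of $\cF$ preserve $\cF$ \cite[Prop.~1.6]{AS}, so $\dim\cF_y$ is constant along $L$. Hence the $[X_i]$ form a local frame, and by \eqref{eq:fiber} the changes of frame are smooth.} The kernel of the anchor at $x$ is the Lie algebra $\g_x$.
\end{enumerate}

\subsection{Bi-submersions and the holonomy groupoid}\label{sub:hol}

Items a)--c) below are the construction of \cite[\S 2, \S 3]{AS}. For a submersion $p\colon U\to M$, the module $p^{-1}(\cF)$ consists of those $Y\in\vX_c(U)$ for which $dp(Y)$ is a finite sum $\sum a_i\,(X_i\circ p)$, with $a_i\in C_c^\infty(U)$ and $X_i\in\cF$.

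\begin{enumerate}[a)]
\item A \emph{bi-submersion} is a manifold $U$ with submersions $\bs,\bt\colon U\to M$ such that
\begin{equation}\label{eq:bisub}
\bs^{-1}(\cF)=\bt^{-1}(\cF)=C_c^\infty(U;\ker d\bs)+C_c^\infty(U;\ker d\bt).
\end{equation}
Its \emph{inverse} $U^{-1}$ is obtained by exchanging $\bs$ and $\bt$. The \emph{composition} $U\circ V=\{(u,v):\bs(u)=\bt(v)\}$ is a bi-submersion with source $\bs(v)$ and target $\bt(u)$. A \emph{local morphism} from $U$ to $V$ is a smooth map $f$ from an open subset of $U$ to $V$ with $\bs\circ f=\bs$ and $\bt\circ f=\bt$.

\item If $X_1,\dots,X_n\in\cF$ induce a basis of $\cF_x$, then $\bs(y,\lambda)=y$ and $\bt(y,\lambda)=\exp_y(\sum\lambda_iX_i)$ make a neighborhood of $(x,0)$ in $M\times\R^n$ into a bi-submersion, called a \emph{path holonomy bi-submersion}. The \emph{path holonomy atlas} $\cU$ is generated from these by inverses and compositions.

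\item Write $u\sim v$ if some local morphism sends $u$ to $v$. This is an equivalence relation. The \emph{holonomy groupoid} is the quotient
\[
\sharp\colon\coprod_{U\in\cU}U\longrightarrow H=\Big(\coprod_{U\in\cU}U\Big)\Big/\sim .
\]
Its source and target are induced by $\bs$ and $\bt$, its product is $\sharp u\cdot\sharp v=\sharp(u,v)$, its inversion is induced by the identity maps $U\to U^{-1}$, and its units are $1_y=\sharp(y,0)$. Its orbits are the leaves.
\end{enumerate}

For a bi-submersion $U$ we put $E=\ker d\bs$. A \emph{lift} of $X\in\cF$ is a local section $Y$ of $E$ with $d\bt(Y)=X\circ\bt$. We use \eqref{eq:bisub} only through two consequences, valid near each point of $U$:
\begin{itemize}
\item[(B1)] For every section $Y$ of $E$ we can write $d\bt(Y)=\sum a_i\,(X_i\circ\bt)$, with $a_i$ smooth and $X_i\in\cF$.
\item[(B2)] Every $X\in\cF$ has a lift.
\end{itemize}
For (B1), cut off $Y$. For (B2), take a vector field $\bt$-related to $X$, cut it off, decompose it by \eqref{eq:bisub} and discard the summand in $\ker d\bt$.

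\subsection{Smoothness}\label{sub:smooth}

For $U\in\cU$ we have $U_L=\bs^{-1}(L)=\bt^{-1}(L)$. As the preimage of $L$ under a submersion, $U_L$ is an initial submanifold of $U$. So its manifold structure is the same whether we use $\bs$ or $\bt$, the maps $\bs,\bt\colon U_L\to L$ are submersions, and local morphisms restrict to smooth maps. Sections of $E$ are tangent to $U_L$.

Following \cite[\S 2.4]{AZ1}, we call $H_L$ \emph{smooth} if it has a manifold structure for which $\sharp\colon U_L\to H_L$ is a submersion for every $U\in\cU$. Smoothness of $H_x$ and $H_x^x$ is defined likewise, with $U_x$ and $U_x^x$. We obtain such structures from the following textbook result \cite[5.9.5]{Bou}.

\medskip
\noindent\textbf{Godement's criterion.} \emph{Let $R\subset N\times N$ be an equivalence relation on a manifold $N$. If $R$ is an embedded submanifold and $\pr_1\colon R\to N$ is a submersion, then $N/R$ has a unique manifold structure for which $N\to N/R$ is a submersion.}
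\medskip

Here $N$ may have any number of components, of varying dimensions, and $N/R$ is not claimed to be Hausdorff. For $H_L$ the Hausdorff property is checked in Cor.~\ref{cor:main}.

\section{The equivalence relation on a bi-submersion}\label{sec:relation}

In this section $U$ is an arbitrary bi-submersion, and no leaf is fixed. We define $\theta$ in \S\ref{sub:theta}, and show in \S\ref{sub:lin} that its kernel is a local model for the relation $\sim$.

\subsection{A Maurer--Cartan form attached to bi-submersions}\label{sub:theta}

\begin{lemma}\label{lem:theta}
Let $u\in U$ and $y=\bt(u)$.
\begin{enumerate}[a)]
\item Every $\xi\in E_u$ is the value at $u$ of a lift of some element of $\cF$. In particular, near $u$ the bundle $E$ has a frame made of lifts.
\item There is a unique linear map $\theta_u\colon E_u\to\cF_y$ with $\theta_u(Y(u))=[X]_y$ whenever $Y$ is a lift of $X$. It is onto, and $\theta_{f(u)}\circ d_uf=\theta_u$ on $E_u$ for every local morphism $f$ defined at $u$.
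\item $\theta_u(\xi)=0$ if and only if $\xi$ is the value at $u$ of a lift of $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Extend $\xi$ to a section $Y$ of $E$ and write $d\bt(Y)=\sum a_i\,(X_i\circ\bt)$ by (B1). Choose lifts $Y_i$ of the $X_i$ by (B2). Then
\begin{equation}\label{eq:correct}
Y-\textstyle\sum_i\big(a_i-a_i(u)\big)Y_i
\end{equation}
has value $\xi$ at $u$ and is a lift of $\sum a_i(u)X_i$.

b) Let $Y$ be a lift of $X$ near $u$, and $f$ a local morphism to a bi-submersion $V$. Near $f(u)$, take a frame of $\ker d\bs\subset TV$ made of lifts $Y_i$ of elements $X_i\in\cF$. Since $\bs\circ f=\bs$, we have $df(Y)=\sum a_i\,(Y_i\circ f)$ for smooth functions $a_i$. Applying $d\bt$ gives $X\circ\bt=\sum a_i\,(X_i\circ\bt)$. Compose this with a local section of $\bt$ through $u$ and use \eqref{eq:fiber}, to get
\[
[X]_y=\textstyle\sum_i a_i(u)[X_i]_y .
\]
For $f=\mathrm{id}$, this shows that $[X]_y$ depends only on $Y(u)=\sum a_i(u)Y_i(u)$, and does so linearly. Hence $\theta_u$ is well defined. For general $f$, it reads $\theta_u(Y(u))=\theta_{f(u)}(d_uf(Y(u)))$. Surjectivity follows from (B2).

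c) Suppose $\theta_u(\xi)=0$. Then $\xi=Y(u)$ for a lift $Y$ of some $\sum g_iX_i$ with $g_i\in I_y$ and $X_i\in\cF$. With $a_i=g_i\circ\bt$, the section \eqref{eq:correct} is a lift of $0$. The converse holds by b).
\end{proof}

\subsection{Linearization of the equivalence relation}\label{sub:lin}

Fix $u\in U$ and a frame $Y_1,\dots,Y_r$ of $E$ near $u$, made of lifts of $X_1,\dots,X_r\in\cF$. For $\xi=\sum\lambda_iY_i(w)\in E_w$ close to $0_u$ in the total space of $E$, put
\[
e(\xi)=\exp_w\big(\textstyle\sum_i\lambda_iY_i\big),\qquad \Exp(\xi)=\big(w,e(\xi)\big).
\]
The map $\Exp$ takes values in $U\times_{\bs}U=\{(w,w'):\bs(w)=\bs(w')\}$.

\begin{prop}\label{prop:lin}
There is an open neighborhood $O$ of $0_u$ in $E$ which $\Exp$ maps diffeomorphically onto a neighborhood of $(u,u)$ in $U\times_{\bs}U$, and such that for all $w$ and all $\xi\in O\cap E_w$:
\begin{enumerate}[a)]
\item $\bt(e(\xi))=\bt(w)$ if and only if $d\bt(\xi)=0$;
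\item $w\sim e(\xi)$ if and only if $\theta_w(\xi)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\Exp$ commutes with the projections to $U$, and the derivative of $e|_{E_u}$ at $0$ is the identity of $E_u$. So $\Exp$ is a diffeomorphism near $0_u$, by the inverse function theorem.

a) Put $y=\bt(w)$ and $X=\sum\lambda_iX_i$, and let $\phi_\tau$ be the flow of $X$. Since $\sum\lambda_iY_i$ is a lift of $X$, we have $\bt(e(\xi))=\phi_1(y)$ and $d\bt(\xi)=X(y)$. A vector field is invariant under its own flow, so in a chart of $M$ around $\bt(u)$
\begin{equation}\label{eq:period}
\bt(e(\xi))-\bt(w)=\int_0^1X(\phi_\tau(y))\,d\tau=\Big(\int_0^1d_y\phi_\tau\,d\tau\Big)\,d\bt(\xi).
\end{equation}
The matrix in parentheses is continuous in $\xi$ and is the identity at $\xi=0_u$. Choose $O$ so small that the curves $\phi_\tau(y)$, $0\le\tau\le1$, stay in the chart and this matrix is invertible.

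b) By definition, $w\sim e(\xi)$ means that there is a germ at $w$ of a smooth map $f\colon U\to U$ with
\[
f(w)=e(\xi),\qquad \bs\circ f=\bs,\qquad \bt\circ f=\bt .
\]
The germs satisfying the first two conditions are exactly the $f=e\circ Z$, where $Z$ is a germ of section of $E$ with $Z(w)=\xi$; indeed $Z=\Exp^{-1}\circ(\mathrm{id},f)$. By a), applied at every point near $w$, the third condition says that $d\bt(Z)=0$, that is, $Z$ is a lift of $0$. By Lemma~\ref{lem:theta}~c), such a $Z$ exists if and only if $\theta_w(\xi)=0$.
\end{proof}

\begin{ep}
For the foliation of $\C$ generated by the rotation field, take $U=\C\times\R$ with $\bs(z,a)=z$ and $\bt(z,a)=\mathrm{e}^{ia}z$, and the frame $\partial_a$. For $\xi=\lambda\partial_a$, the matrix in \eqref{eq:period} is multiplication by $\int_0^1\mathrm{e}^{i\tau\lambda}d\tau$, so we may take $O=\{|\lambda|<2\pi\}$. This is sharp: translation of $a$ by $2\pi$ is a morphism, although $\theta(2\pi\partial_a)\neq0$.
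\end{ep}

\section{Smoothness and integrability over a leaf}\label{sec:leaf}

We now fix a leaf $L$, and let $n$ be the rank of $A_L$. The kernel of $\theta$ gives the smooth structure of $H_L$ (\S\ref{sub:HL}) and its image gives the Lie algebroid (\S\ref{sub:AL}). The essential isotropy group comes last (\S\ref{sub:ess}).

\subsection{\texorpdfstring{Smoothness of $H_L$}{Smoothness over a leaf}}\label{sub:HL}

\begin{thm}\label{thm:smooth}
$H_L$ is smooth and is a Lie groupoid over $L$. For every $U\in\cU$ and $u\in U_L$, the submersion $\sharp\colon U_L\to H_L$ satisfies
\begin{equation}\label{eq:kernel}
\ker d_u\sharp=\ker\theta_u .
\end{equation}
\end{thm}

\begin{proof}
We apply Godement's criterion to the graph $R$ of $\sim$ on $N=\coprod_{U\in\cU}U_L$. Let $(u,v)\in R$, with $u\in U_L$ and $v\in V_L$, and let $f$ be a local morphism with $f(u)=v$. Near $(u,v)$, the set $R$ lies in the embedded submanifold
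\[
P=\{(w,w')\in U_L\times V_L:\bs(w)=\bs(w')\},
\]
on which $\pr_1$ is a submersion. Take $\Exp$ as in Prop.~\ref{prop:lin} for the point $v\in V$. Since $w\sim f(w)$, for $(w,w')\in P$ near $(u,v)$ we have
\[
w\sim w'\quad\Longleftrightarrow\quad F(w,w'):=\theta_{f(w)}\big(\Exp^{-1}(f(w),w')\big)=0 .
\]
Trivialize $A_L$ near $\bt(u)$. Then $F$ is a smooth map to $\R^n$, because $\theta$ sends the frame $Y_i$ to the smooth sections $[X_i]$. For fixed $w$, the map $F(w,\cdot)$ is a local diffeomorphism followed by a linear surjection. Hence $(\pr_1,F)$ is a submersion from a neighborhood of $(u,v)$ in $P$ to $U_L\times\R^n$, and there $R$ is the preimage of $U_L\times\{0\}$. So $R$ is an embedded submanifold and $\pr_1|_R$ is a submersion. Therefore $H_L$ is smooth.

By Prop.~\ref{prop:lin}, now for the point $u\in U$, the $\sharp$-fiber through $u$ coincides near $u$ with $e(O\cap\ker\theta_u)$. Taking tangent spaces gives \eqref{eq:kernel}.

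It remains to consider the structure maps. Smoothness of a map, and the property of being a submersion, can be checked after precomposing with a surjective submersion. Precomposed with $\sharp$, the source and target of $H_L$ become the submersions $\bs,\bt\colon U_L\to L$, and the inversion becomes $\sharp\colon(U^{-1})_L\to H_L$. The maps $\sharp\times\sharp\colon(U\circ V)_L\to H_L\times_{\bs,\bt}H_L$ are submersions whose images cover, and precomposed with them the product becomes $\sharp\colon(U\circ V)_L\to H_L$. The unit map is locally $y\mapsto\sharp(y,0)$. All of these are smooth.
\end{proof}

\subsection{\texorpdfstring{Integrability of $A_L$}{Integrability}}\label{sub:AL}

\begin{thm}\label{thm:algebroid}
For every $X\in\cF$ there is a right-invariant vector field $\rinv{X}$ on $H_L$ to which all lifts of $X$ are $\sharp$-related. The map $[X]_x\mapsto\rinv{X}(1_x)$ is an isomorphism from $A_L$ onto the Lie algebroid of $H_L$.
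\end{thm}

\begin{proof}
Let $h=\sharp u\in H_L$. The maps $\theta_u\colon E_u\to\cF_{\bt(h)}$ and $d_u\sharp\colon E_u\to\ker d_h\bs$ are onto, and by \eqref{eq:kernel} they have the same kernel. So there is a unique isomorphism
\[
\Psi_h\colon\cF_{\bt(h)}\to\ker d_h\bs\qquad\text{with}\qquad\Psi_h\circ\theta_u=d_u\sharp|_{E_u}.
\]
It does not depend on $u$, since local morphisms preserve both $\sharp$ and $\theta$ (Lemma~\ref{lem:theta}~b)). Put $\rinv{X}(h)=\Psi_h([X]_{\bt(h)})$. By construction every lift $Y$ of $X$ is $\sharp$-related to $\rinv{X}$. Hence $\rinv{X}$ is smooth and $\bt$-related to $X|_L$. The bracket of two lifts is a lift of the bracket, so $X\mapsto\rinv{X}$ preserves brackets.

If $Y$ is a lift of $X$ on $U$, then $(Y,0)$ is a lift of $X$ on $U\circ V$. Differentiating $\sharp(u,v)=\sharp u\cdot\sharp v$ along it, we see that right translation by $\sharp v$ sends $\rinv{X}(\sharp u)$ to $\rinv{X}(\sharp u\cdot\sharp v)$. So $\rinv{X}$ is right-invariant.

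Thus the isomorphisms $\Psi_{1_x}$ send the sections $[X]$ to smooth sections of the Lie algebroid of $H_L$, preserving their anchors and brackets. As the $[X]$ include local frames of $A_L$, the Leibniz rule concludes the proof.
\end{proof}

\subsection{Holonomy covers and essential isotropy}\label{sub:ess}

Let $x\in L$, and let $G_x$ be the connected, simply connected Lie group with Lie algebra $\g_x$. Choose $X_1,\dots,X_\ell\in\cF$ inducing a basis of $\g_x$, and lifts $Y_i$ of them near the point $(x,0)$ of a path holonomy bi-submersion at $x$. The homomorphism $\varepsilon\colon G_x\to H_x^x$ of \cite[\S 3.1--3.3]{AZ1} is the one given near the identity by\footnote{Using left-invariant vector fields for $G_x$ replaces it by the opposite group, and does not affect the kernel.}
\begin{equation}\label{eq:eps}
\exp\big(\textstyle\sum_i k_i[X_i]_x\big)\longmapsto\sharp\,\exp_{(x,0)}\big(\sum_i k_iY_i\big).
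\end{equation}
Its existence need not be assumed, as it follows from the next proof.

\begin{cor}\label{cor:main}
\begin{enumerate}[a)]
\item $H_x$ and $H_x^x$ are smooth, $H_x^x$ is a Lie group with Lie algebra $\g_x$, and $\bt\colon H_x\to L$ is a principal $H_x^x$-bundle. Moreover $H_L$ is Hausdorff.
\item $\varepsilon$ is the universal covering of the identity component of $H_x^x$. In particular it is a submersion, and the essential isotropy group $\ker\varepsilon\cong\pi_1(H_x^x)$ is closed and discrete.
\end{enumerate}
Consequently all the conditions in \emph{(I)} and \emph{(II)} hold, for every leaf.
\end{cor}

\begin{proof}
a) The source fiber $H_x$ is an embedded submanifold of $H_L$. The surjection $\bt\colon H_x\to L$ is a submersion because $\rinv{X}$ is $\bt$-related to $X|_L$, so its fiber $H_x^x$ is embedded too. The preimages of $H_x$ and $H_x^x$ in $U_L$ are $U_x$ and $U_x^x$, hence $\sharp$ restricts to submersions on these. The group $H_x^x$ has smooth operations, and is Hausdorff since its points are closed. Its Lie algebra is the kernel of the anchor at $x$, which is $\g_x$ by Thm.~\ref{thm:algebroid}.

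Let $\sigma,\sigma'$ be local sections of $\bt\colon H_x\to L$. The maps $(y,g)\mapsto\sigma(y)g$ are principal bundle charts for $H_x$. The maps $(y,g,y')\mapsto\sigma(y)\,g\,\sigma'(y')^{-1}$ exhibit $H_L$ as a fiber bundle over $L\times L$ with fiber $H_x^x$, so $H_L$ is Hausdorff.

b) By a), $G_x$ is the universal cover of the identity component of $H_x^x$, and the covering homomorphism intertwines the two exponential maps. Since $Y_i$ is $\sharp$-related to the right-invariant vector field $\rinv{X_i}$, the right-hand side of \eqref{eq:eps} is the exponential of $\sum k_i[X_i]_x$ in $H_x^x$. So the covering homomorphism satisfies \eqref{eq:eps}. As $G_x$ is connected, no other homomorphism does.
\end{proof}

\begin{remark}
The map $\sharp\colon\coprod U\to H$ is open for the quotient topology, because the saturation of an open set is the union of its preimages under local morphisms. So the manifold topologies of $H_x$ and $H_x^x$ are those induced from $H$, which are the ones used in \cite{AZ1}. Also, $H$ can be defined by the atlas generated by a countable family of path holonomy bi-submersions covering $M$ \cite[Ex.~3.4(3)]{AS}, so $H_L$ is second countable.
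\end{remark}

\section{Outlook: Beyond a single leaf}\label{sec:outlook}

Prop.~\ref{prop:lin} describes the relation $\sim$ on the whole bi-submersion, including the directions transverse to the leaves. We restricted to a leaf in Thms.~\ref{thm:smooth} and \ref{thm:algebroid} only to make the rank of $\theta$ constant. If $\dim\cF_x$ is constant on $M$, then $\bigcup_{x\in M}\cF_x$ is a Lie algebroid over $M$, and both proofs apply with $M$ in place of $L$. They show that $H$ is a Lie groupoid, possibly non-Hausdorff, integrating this Lie algebroid. This recovers the integrability of almost regular foliations, due to Debord \cite{Deb01}. For a general foliation, the same proposition reduces local questions about the relation $\sim$ to questions about the family of vector spaces $\ker\theta_w$, whose dimension jumps exactly where that of $\cF_{\bt(w)}$ does.

\end{document}
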